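\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\br}{{\bm r}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bv}{{\bm v}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Gs}{\Gamma_{\mathrm{slow}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Dipole Motion of a Trapped Bose--Fermi Mixture\\ without Moment Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the slow and the long-time dipole motion of a normal Bose--Fermi mixture in an isotropic harmonic trap from the full linearized Boltzmann equation.
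In the hydrodynamic limit, the slow relaxing mode of the moment method is replaced by a diffusion problem that couples concentration to temperature.
At any finite collision rate, for unequal trap frequencies and without the mean field, the damping is ultimately algebraic.
An oscillation at a bare trap frequency survives with the envelope $t^{-\theta}(\ln t)^{1-\theta/2}$, where $\theta=2\min(1,m_\F\omega_\F^2/m_\B\omega_\B^2)$, and we obtain its exact amplitude.
\end{abstract}

\section{Introduction}
Mixtures of ultracold atoms let one follow the passage from ballistic to hydrodynamic motion in a system whose collisions are known microscopically.
The simplest probe is the dipole motion, in which the two clouds are displaced and their centers of mass are recorded.
A Bose--Fermi mixture is special here: identical fermions have no $s$-wave scattering, so they can relax only where bosons are present.

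Dipole modes across this passage have been measured in a two-component Fermi gas~\cite{gensemer}, in a Rb--K mixture~\cite{ferlaino}, and in a Dy--K mixture~\cite{ye}.
Theories of the collective modes have used low-order moment equations~\cite{guery,vichi}, memory matrices~\cite{bamler}, and numerical moment expansions~\cite{dolgirev}.
For the normal Bose--Fermi mixture, Asano, Watabe, and Nikuni~\cite{asano1,asano2} closed the moment equations with uniform velocity fields.
They found exponentially damped modes, with one oscillation turning into a fast and a slow relaxing mode as the relaxation time $\tau$ decreases.
Nonuniform flow has been treated for classical spin mixtures of equal mass, with a diffusion equation~\cite{bruun} and with the Boltzmann equation in an elongated trap~\cite{goulko}.
Both works stress that the edge of the cloud stays collisionless.
For a trapped classical gas of one component, algebraic upper bounds on norms of the solution have been proved for the Landau equation~\cite{cao} and for the Boltzmann equation~\cite{hejili,heji}.
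These bounds do not give the asymptotic form of an observable.

In this paper we remove the closure of Refs.~\cite{asano1,asano2}, keeping the quantum statistics and arbitrary masses and particle numbers.
We first show that their quartic equation becomes exact when $1/\tau$ is replaced by one function of frequency, which we bound.
We then derive the slow relaxation in the hydrodynamic limit, with or without the mean field.
Our main result, Eqs.~\eqref{eq:tail} and~\eqref{eq:amp}, is the exact long-time motion of the centers of mass at any $\tau$.
It is a power law, which no finite set of linear moment equations can produce.

\section{Moment method without truncation}

\subsection{Linearized Boltzmann equation}
We set $k_{\mathrm B}T=1$.
For $\alpha=\B,\F$, let $\kappa_\alpha=m_\alpha\omega_\alpha^2$, $\bv=\bp/m_\alpha$, $E=p^2/2m_\alpha$, and $\veps=E+\kappa_\alpha r^2/2$.
The equilibrium distribution is $f^0_\alpha=(\ue^{\veps-\mu_\alpha}-\eta_\alpha)^{-1}$, with $\eta_\B=1$, $\eta_\F=-1$, and $\mu_\B<0$.
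The classical case $\eta_\alpha=0$ is also allowed.
The cross sections are $\sigma_{\B\B}=8\pi a_{\B\B}^2>0$, $\sigma_{\B\F}=\sigma_{\F\B}=4\pi a_{\B\F}^2>0$, and $\sigma_{\F\F}=0$.
Except at the end of Sec.~\ref{sec:hydro}, we omit the mean field.
This corresponds to the case $\Delta=0$ in which Ref.~\cite{asano1} exhibits the transition.

With $\delta f_\alpha=w_\alpha\phi_\alpha$ and $w_\alpha=f^0_\alpha(1+\eta_\alpha f^0_\alpha)$, the linearized Boltzmann equation reads
\begin{equation}
\partial_t\phi+L\phi=0,\qquad L=A+C,\qquad A=\bv\cdot\partial_\br-\kappa_\alpha\br\cdot\partial_\bp .
\label{eq:boltz}
\end{equation}
We write $\int_p=\int\dd^3p/(2\pi\hbar)^3$ and use the scalar products
\[
\ip{\psi}{\phi}_r=\sum_\alpha\int_p w_\alpha\psi_\alpha^*\phi_\alpha,\qquad
\ip{\psi}{\phi}=\int\dd^3r\,\ip{\psi}{\phi}_r .
\]
The norm of $L^q(w)$ is $\|\cdot\|_q$, and an integral with no stated measure runs over phase space and species.
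The sign $\lesssim$ means $\le$ up to a constant, and $\asymp$ means that this holds in both directions.

The equilibrium rate of collisions $1_\alpha+2_\beta\to4_\alpha+3_\beta$ is
\[
\dd\Xi=\sigma_{\alpha\beta}|\bv_1-\bv_2|\,f^0_\alpha(1)f^0_\beta(2)[1+\eta_\beta f^0_\beta(3)][1+\eta_\alpha f^0_\alpha(4)]\,
\frac{\dd^3r\,\dd^3p_1\dd^3p_2}{(2\pi\hbar)^6}\frac{\dd\Omega}{4\pi},
\]
summed over $\alpha$ and $\beta$.
Its marginal density for atom 1 is $\nu w$, which defines the collision frequency $\nu(\br,\bp)$.
Let $K_i\phi$ be the average of $\phi(i)$ with respect to $\dd\Xi$ at a fixed state of atom 1. Then
\begin{equation}
C=\nu(1-K),\qquad K=K_3+K_4-K_2,\qquad
\ip{\phi}{C\phi}=\frac14\int\dd\Xi\,|\phi(1)+\phi(2)-\phi(3)-\phi(4)|^2 .
\end{equation}
The null space of $C$ consists of the collision invariants $a_\alpha(\br)+\bm b(\br)\cdot\bp+h(\br)E$~\cite{chapman}.
Since $f^0_\alpha\asymp\ue^{-\veps}$ and $1+\eta_\alpha f^0_\alpha\asymp1$, we have
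\begin{equation}
\nu_\alpha\asymp(1+p)\sum_\beta\sigma_{\alpha\beta}\,\ue^{-\kappa_\beta r^2/2}.
\label{eq:nu}
\end{equation}

We need two estimates of the type introduced by Grad~\cite{grad}, uniformly in $\br$.
Let $K_\Lambda$ be $K$ with its kernel restricted to $p,p'\le\Lambda$ and $|\bp-\bp'|\ge1/\Lambda$.
\begin{itemize}
\item[(K1)] $K$ and $K_\Lambda$ have norm at most 3 on every $L^q(\nu w)$. The operators $\nu K$ and $\nu^{1/2}K$ are bounded on $L^2(w)$.
\item[(K2)] $K_\Lambda$ has a bounded kernel, and $K_\Lambda\to K$ in operator norm on $L^2(\nu w)$ as $\Lambda\to\infty$.
\end{itemize}
To prove them, note that exchange symmetry and detailed balance make the joint distribution of atoms 1 and $i$ symmetric.
Each $K_i$ is therefore a contraction on $L^q(\nu w)$.
The Cauchy--Schwarz inequality with the factors $\ue^{\pm(E_i-E_1)/4}$ gives
\begin{equation}
|\ip{\psi}{\nu K_i\phi}|\le\|(\nu H_i)^{1/2}\psi\|_2\,\|(\nu H_i)^{1/2}\phi\|_2 ,
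\label{eq:schur}
\end{equation}
where $H_i$ is the average of $\ue^{(E_i-E_1)/2}$ at fixed atom 1.

By Eq.~\eqref{eq:nu}, the conditional density of $(\bp_2,\Omega)$ is $\lesssim(1+p_2)\ue^{-E_2}$, and we always have $E_i-E_1\le E_2$.
For a small constant $c$, the region $p_2>cp_1$ thus contributes to $H_i$ a term that is exponentially small in $E_1$. The same is true of all of $H_2$.
For $p_2\le cp_1$ and isotropic $\Omega$, each of $E_3$ and $E_4$ is uniformly distributed on an interval of length proportional to $|\bv_1-\bv_2||\bp_1+\bp_2|\asymp E_1$.
Hence $H_i\lesssim1/(1+E_1)$.
With Eq.~\eqref{eq:schur}, this proves (K1) and shows that momenta above $\Lambda$ contribute $O(1/\Lambda)$ to the norm of $K$.

The kernel of $K_2$ is bounded.
For $i=3,4$, the kernel is $\lesssim\int\dd^3p_2\,\ue^{-E_2}\delta(E_1+E_2-E_3-E_4)$ at fixed $\bp_1$ and $\bp_i$.
The delta function restricts $\bp_2$ either to a plane, which gives $O(1/|\bp_1-\bp_i|)$, or to a sphere of some radius $\rho$, which gives $O(\min(\rho,1/\rho))$.
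Thus $K_\Lambda$ has a bounded kernel, and by Schur's test the region $|\bp-\bp'|<1/\Lambda$ contributes $O(\Lambda^{-2})$.
This proves (K2).

By (K1) and $C\ge0$, Eq.~\eqref{eq:boltz} defines a contraction semigroup on $L^2(w)$.
By (K2), $K$ is compact at each $\br$, so that $C$ has a gap above the collision invariants.
The gap is locally uniform in $\br$, because the measures $\dd\Xi$ at different points are comparable.

\subsection{Exact moment equations}
Let $\zeta_\alpha$ and $\varpi_\alpha$ be the functions equal to $z$ and $p_z$ on species $\alpha$ and to zero on the other species.
The position and the velocity of each center of mass are $Z_\alpha=\ip{\zeta_\alpha}{\phi}/N_\alpha$ and $V_\alpha=\ip{\varpi_\alpha}{\phi}/M_\alpha$, where $M_\alpha=m_\alpha N_\alpha$.
A rigid displacement and kick of the clouds gives the initial state
\begin{equation}
\phi_0=\sum_\alpha\left[\kappa_\alpha Z_\alpha(0)\zeta_\alpha+V_\alpha(0)\varpi_\alpha\right].
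\label{eq:init}
\end{equation}
The solution is then \emph{odd}, meaning that it changes sign under $(\br,\bp)\to(-\br,-\bp)$.
With $1/M_+=1/M_\B+1/M_\F$, the relaxation time of the uniform-velocity closure is defined by\footnote{Written out, this is the collision integral for $1/\tau$ in Refs.~\cite{asano1,asano2}, with $\pi$ in place of the prefactor $3\pi$ printed there. All comparisons below use Eq.~\eqref{eq:tau}.}
\begin{equation}
M_+/\tau=\ip{\varpi_\B}{C\varpi_\B}.
\label{eq:tau}
\end{equation}

We eliminate the higher moments by Mori's projection~\cite{mori}.
Let $Q$ project onto the orthogonal complement of the four functions $\zeta_\alpha,\varpi_\alpha$.
The operator $A$ is anti-Hermitian and preserves their span, while $C\zeta_\alpha=0$ and $C\varpi_\F=-C\varpi_\B$.
Therefore $(\partial_t+QLQ)Q\phi=-(V_\B-V_\F)QC\varpi_\B$.
We solve this by a Laplace transformation with $\operatorname{Re}s>0$, denoted by a hat.
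For $\{\alpha,\beta\}=\{\B,\F\}$ we obtain $\dot Z_\alpha=V_\alpha$ and
\begin{equation}
M_\alpha\left[s\hat V_\alpha-V_\alpha(0)+\omega_\alpha^2\hat Z_\alpha\right]=-M_+\gamma(s)(\hat V_\alpha-\hat V_\beta),
\label{eq:moment}
\end{equation}
where $M_+\gamma(s)=\ip{\varpi_\B}{C\psi}$, $\psi=\varpi_\B-y$, and $y=(s+QLQ)^{-1}QC\varpi_\B$.
The determinant of these equations is
\begin{equation}
\mathrm{Det}(s)=(s^2+\omega_\B^2)(s^2+\omega_\F^2)+s\gamma(s)(s^2+\Omega_{\mathrm{in}}^2),\qquad
\Omega_{\mathrm{in}}^2=\frac{M_\B\omega_\B^2+M_\F\omega_\F^2}{M_\B+M_\F}.
\end{equation}
The quartic of Refs.~\cite{asano1,asano2} results from replacing $\gamma(s)$ by its limit $\gamma(+\infty)=1/\tau$.

Since $QL\psi=sy$ and $\ip{\varpi_\B}{A\psi}=0$, we have $M_+\gamma=\ip{\psi}{L\psi}+s\|y\|_2^2$.
Hence $M_+\operatorname{Re}\gamma\ge\ip{\psi}{C\psi}$.
The Cauchy--Schwarz inequality gives $|M_+\gamma|^2\le(M_+/\tau)\ip{\psi}{C\psi}$.
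Combining the two, we find $|\gamma|^2\le\operatorname{Re}\gamma/\tau$, that is,
\begin{equation}
\left|\gamma(s)-\frac1{2\tau}\right|\le\frac1{2\tau}.
\label{eq:disc}
\end{equation}
The truncated theory thus uses the largest drag allowed at any frequency.

\subsection{Hydrodynamic limit}
\label{sec:hydro}
We now scale both cross sections by a common factor, so that $C=C_1/\tau$ with $C_1$ fixed, and let $\tau\to0$ at fixed $\tau t$.
The truncated theory predicts one exponential on this time scale, with the rate $\Gs=\tau\omega_\B^2\omega_\F^2/\Omega_{\mathrm{in}}^2$~\cite{asano1}.

For a local equilibrium at rest, $\chi=a_\alpha(\br)+h(\br)\veps$, let $\delta n_\alpha=\int_pw_\alpha\chi_\alpha$ and $\delta P=\frac23\ip{E}{\chi}_r$.
An integration by parts gives
\begin{equation}
\ip{\bp}{A\chi}_r=\nabla\delta P+(\kappa_\B\delta n_\B+\kappa_\F\delta n_\F)\br .
\label{eq:force}
\end{equation}
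If this vanishes, $\delta P$ is a radial function.
For odd $\chi$ it follows that $\delta P=0$ and $\kappa_\B\delta n_\B=-\kappa_\F\delta n_\F\equiv u$.
These conditions give $\chi=u\Phi$, where
\begin{equation}
\Phi_\alpha=\pm\frac1{\kappa_\alpha c_\alpha}+\vartheta\left(E-\frac{3n_\alpha}{2c_\alpha}\right),\qquad
\vartheta=-\frac3{2c_V}\left(\frac{n_\B}{\kappa_\B c_\B}-\frac{n_\F}{\kappa_\F c_\F}\right).
\label{eq:Phi}
\end{equation}
Here the upper sign is for bosons, $n_\alpha(r)$ is the equilibrium density, $c_\alpha=\int_pw_\alpha$, and $c_V=\sum_\alpha\int_pw_\alpha(E-3n_\alpha/2c_\alpha)^2$.
Conversely, $A(u\Phi)$ is orthogonal to the collision invariants for every $u$.
We can therefore define
\begin{equation}
\varrho(r)=\ip{\Phi}{\Phi}_r=\sum_\alpha\frac1{\kappa_\alpha^2c_\alpha}+c_V\vartheta^2,\qquad
\cD[u]=\ip{A(u\Phi)}{C^{-1}A(u\Phi)} .
\label{eq:forms}
\end{equation}
The form $\cD[u]$ is proportional to $\tau$.
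It involves only the diffusion, thermal-diffusion, and heat-conduction coefficients of the uniform gas.
Together with $\int\dd^3r\,\varrho u^2$ it controls $\nabla u$ locally, so it is closed on the odd functions for which both are finite.
It defines a self-adjoint operator $\cD\ge0$ in the odd part of $L^2(\varrho\,\dd^3r)$.

Smooth functions of compact support are dense in this form domain.
Indeed, by the isotropy of $C$, the form is the sum of a nonnegative radial part and $\int\dd^3r\,\lambda|\nabla_\perp u|^2$.
Here $\nabla_\perp$ is the tangential gradient and $\lambda(r)=\ip{v_z\Phi}{C^{-1}v_z\Phi}_r$.
The gradient of a cutoff at radius $R$ costs $\lesssim\int_{R<r<2R}\dd^3r\,\lambda u^2/r^2$.
An odd $u$ has zero mean on every sphere, so this cost is at most $\frac12\int_{r>R}\dd^3r\,\lambda|\nabla_\perp u|^2$, which tends to zero.
Smoothing completes the approximation.

To take the limit, fix $s>0$. The Laplace transform in the slow time, $\chi^\tau=\tau\hat\phi(\tau s)$, satisfies
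\begin{equation}
s\chi^\tau+\tau^{-1}A\chi^\tau+\tau^{-2}C_1\chi^\tau=\phi_0,\qquad
s\|\chi^\tau\|_2^2+\tau^{-2}\ip{\chi^\tau}{C_1\chi^\tau}\le\|\phi_0\|_2^2/s .
\label{eq:scaled}
\end{equation}
Let $\tau j^\tau$ be the part of $\chi^\tau$ orthogonal to the collision invariants.
By Eq.~\eqref{eq:scaled} and the local gap, along a subsequence $\chi^\tau$ converges weakly to a collision invariant $\chi$, and $j^\tau$ converges weakly on bounded regions to some $j$ with $\ip{j}{C_1j}<\infty$.

Multiplying the equation by $\tau$ and passing to the limit gives $A\chi_+=-C_1j_-$, where $\pm$ denotes the parts even and odd in $\bp$.
Momentum conservation makes Eq.~\eqref{eq:force} vanish for $\chi_+$.
Hence $\chi_+=u\Phi$, with $\cD[u]/\tau=\ip{j_-}{C_1j_-}<\infty$.

We next test Eq.~\eqref{eq:scaled} with $\tilde u\Phi$, where $\tilde u$ is odd, smooth, and compactly supported.
The collision term vanishes.
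The streaming term equals $-\ip{A(\tilde u\Phi)}{j^\tau}$ and tends to $\ip{A(\tilde u\Phi)}{C_1^{-1}A(u\Phi)}$.
The source is given by $\ip{\Phi}{\phi_0}_r=[Z_\B(0)-Z_\F(0)]z$.
By the density shown above,
\[
(s+\cD/\tau)u=[Z_\B(0)-Z_\F(0)]\,z/\varrho .
\]
This determines $u$ uniquely, so the limit does not depend on the subsequence.
The part of $\phi$ even in $\bp$ therefore tends to $u(t)\Phi$, with
\begin{equation}
u(t)=[Z_\B(0)-Z_\F(0)]\,\ue^{-t\cD}\frac z\varrho,\qquad
M_\B\omega_\B^2Z_\B=-M_\F\omega_\F^2Z_\F=\int\dd^3r\,z\,u(t).
\label{eq:slow}
\end{equation}
The convergence is weak convergence of Laplace transforms in $\tau t$, which averages out the in-phase oscillation.
The slow relaxation is thus a positive superposition of exponentials.
It carries a temperature perturbation $\delta T/T=\vartheta u$, which is absent from a rigid displacement.

The result is explicit for classical statistics and a common potential, $\kappa_\B=\kappa_\F=\kappa$, with any masses.
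Then $\vartheta=0$ and $n_\alpha=N_\alpha\bar n$, where $\bar n$ is a normalized Gaussian.
For $u=\bar na$ we have $\cD[u]=\ip{J}{C^{-1}J}_r\int\dd^3r\,|\nabla a|^2$, with $J=\pm v_z/\kappa N_\alpha$.
The coefficient is independent of $r$ and satisfies
\[
\ip{J}{C^{-1}J}_r=d\,\frac{\ip{J}{\varpi_\B}_r^2}{\ip{\varpi_\B}{C\varpi_\B}_r}
=\frac{d\,\tau}{\kappa^2M_+}\int\dd^3r\,\bar n^2,\qquad d\ge1,
\]
by the Cauchy--Schwarz inequality.
The number $d$ is the ratio of the diffusion coefficient to its first Chapman--Enskog approximation.
Equation~\eqref{eq:slow} becomes
\[
\ue^{-\kappa r^2/2}\partial_ta=D_0\nabla^2a,\qquad D_0=\frac{d\,\Gs}{2^{3/2}\kappa},\qquad a(0)\propto z .
\]
Using $\bar nz=-\partial_z\bar n/\kappa$ and $\int\dd^3r\,\partial_z\bar n\,(-\nabla^2)^{-1}\partial_z\bar n=\frac13\int\dd^3r\,\bar n^2$, we find the area under the limiting relaxation curve:
\begin{equation}
\int_0^\infty\dd t\,\frac{Z_\alpha(t)}{Z_\alpha(0^+)}=\frac1{3d\,\Gs}.
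\label{eq:three}
\end{equation}
In this case the truncation overestimates the mean relaxation time by a factor of at least three.
The equation for $a$ is the one that Bruun and Pethick used for spin diffusion~\cite{bruun}.
Their numerical eigenvalue $12.10D_0/l^2$, with $l^2=2/\kappa$, gives the lowest rate $2.14\,d\,\Gs$.

The derivation of $u(t)$ extends to the mean field $\delta U_\alpha=\sum_\beta\mathsf g_{\alpha\beta}\delta n_\beta$, where $\mathsf g_{\B\B}=2g_{\B\B}$, $\mathsf g_{\B\F}=\mathsf g_{\F\B}=g_{\B\F}$, and $\mathsf g_{\F\F}=0$ are held fixed as $\tau\to0$.
Assume that the equilibrium potentials $U^0_\alpha(r)$ are smooth, with $U^0_\B>\mu_\B$ and $\kappa_\alpha(r)\equiv r^{-1}\dd U^0_\alpha/\dd r>0$.
Assume also stability against demixing, that is, $\mathrm{diag}(1/c_\alpha)+\mathsf g>0$ everywhere.
Then $\mathsf M\phi=\phi+\delta U$ defines a bounded positive operator that is local in $\br$ and has a bounded inverse.
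The Boltzmann equation becomes $\partial_t\phi+L\mathsf M\phi=0$.
The function $\tau\mathsf M\hat\phi(\tau s)$ obeys Eq.~\eqref{eq:scaled} with $s$ replaced by $s\mathsf M^{-1}$.
Every step carries over, with $\kappa_\alpha(r)$ in Eqs.~\eqref{eq:boltz}, \eqref{eq:init}, \eqref{eq:force}, and~\eqref{eq:Phi}, and with $\varrho=\ip{\Phi}{\mathsf M^{-1}\Phi}_r$.
The even part of $\phi$ tends to $\mathsf M^{-1}u(t)\Phi$, with $u(t)$ as in Eq.~\eqref{eq:slow}.

\subsection{Long-time limit}
We now fix any value of $\tau$, assume $\omega_\B\ne\omega_\F$, and let $t\to\infty$.
Far from the center, species $\alpha$ collides with a background of density proportional to $\ue^{-\bar\kappa_\alpha r^2/2}$, where $\bar\kappa_\F=\kappa_\B$ and $\bar\kappa_\B=\min(\kappa_\B,\kappa_\F)$.
We define
\[
\theta_\alpha=\frac{2\kappa_\alpha}{\bar\kappa_\alpha},\qquad
\nu^*_\alpha=\frac1{\sqrt{m_\alpha}}\sum_{\beta:\,\kappa_\beta=\bar\kappa_\alpha}\sigma_{\alpha\beta}\,\ue^{\mu_\beta}\left(\frac{m_\beta}{2\pi\hbar^2}\right)^{3/2},\qquad
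\mathcal J(\theta)=\theta^3\,\Gamma(\theta)\int_0^\infty\frac{y\,\dd y}{I_0(y)^\theta},
\]
where $\Gamma$ is the gamma function and $I_0$ is the modified Bessel function.
For the initial state~\eqref{eq:init}, we shall obtain
\begin{gather}
Z_\alpha(t)=\cA_\alpha(t)\left[Z_\alpha(0)\cos\omega_\alpha t+\frac{V_\alpha(0)}{\omega_\alpha}\sin\omega_\alpha t\right]+o(\cA_\B+\cA_\F),
\label{eq:tail}\\
\cA_\alpha(t)=\frac{\ue^{\mu_\alpha}\mathcal J(\theta_\alpha)}{3N_\alpha(\hbar\omega_\alpha)^3}\,
\frac{[\theta_\alpha\ln(\nu^*_\alpha t)]^{1-\theta_\alpha/2}}{(\nu^*_\alpha t)^{\theta_\alpha}} .
\label{eq:amp}
\end{gather}

Let $X_t$ be the collisionless trajectory through $X=(\br,\bp)$, and let $\bar\nu$ be the average of $\nu$ over this closed orbit.
Both periods are at most $T_0=2\pi/\min(\omega_\B,\omega_\F)$.
We define
\[
S(t)\phi(X)=\exp\left[-\int_0^t\dd t'\,\nu(X_{-t'})\right]\phi(X_{-t}),\qquad
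(Gg)(t)=\int_0^t\dd t'\,S(t-t')\,\nu g(t').
\]
Equation~\eqref{eq:boltz} is equivalent to
\begin{equation}
\phi(t)=S(t)\phi_0+(Gg)(t),\qquad g=K\phi .
\label{eq:duhamel}
\end{equation}
The first term describes atoms that have not collided.
We show first that it gives Eq.~\eqref{eq:tail}, and then that the gain term $Gg$ does not change the result.

\paragraph{Atoms that have not collided.}
We consider one species and drop its index.
On an orbit,
\[
r^2=x+y\cos\varphi,\qquad v^2=\omega^2(x-y\cos\varphi),\qquad \dot\varphi=2\omega,
\]
with $x=\veps/\kappa$ and $0\le y\le x$.
The angular momentum is $\ell=m\omega(x^2-y^2)^{1/2}$.
The number of states is $\ell\,\dd\ell\,\dd\veps/\hbar^3\omega=(m\omega/\hbar)^3y\,\dd y\,\dd x$.

For large $r$ and $v$ the quantum factors tend to one, and $\nu\sim\nu^*\sqrt m\,v\,\ue^{-\bar\kappa r^2/2}$.
Averaging over $\varphi$ gives
\[
\bar\nu\sim\nu^*\sqrt{\kappa x}\;\ue^{-\bar\kappa x/2}I_0(\bar\kappa y/2)\qquad(x\to\infty,\ y\text{ fixed}).
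\]
On every orbit, Eq.~\eqref{eq:nu} applied to the phases with $\cos\varphi\le-1/2$ gives
\begin{equation}
\bar\nu\gtrsim(1+\sqrt x)\,\ue^{-\bar\kappa x/2+\bar\kappa y/4}.
\label{eq:lower}
\end{equation}

Let $x_t$ be the large solution of $\nu^*t\sqrt{\kappa x_t}\,\ue^{-\bar\kappa x_t/2}=1$, so that $\kappa x_t\sim\theta\ln t$.
Put $x=x_t+x'$ in $\int w\veps^k\ue^{-\bar\nu t}$, where $k\ge0$.
By Eq.~\eqref{eq:lower}, the region $x<x_t/2$ contributes less than any power of $1/t$.
In the remaining region, the integrand divided by $(\kappa x_t)^k\ue^{-\kappa x_t}$ is dominated by a multiple of
\[
(1+|x'|)^k\,y\,\exp\left(-\kappa x'-c\,\ue^{-\bar\kappa x'/2+\bar\kappa y/4}\right),\qquad c>0,
\]
which is integrable.
We may therefore take the limit under the integral, and
\[
\int_0^\infty y\,\dd y\int_{-\infty}^\infty\dd x'\exp\left[-\kappa x'-\ue^{-\bar\kappa x'/2}I_0(\bar\kappa y/2)\right]=\frac{\mathcal J(\theta)}{\kappa^3}.
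\]
The survival factor $S(t)1$ lies between $\ue^{-\bar\nu(t+T_0)}$ and $\ue^{-\bar\nu(t-T_0)}$, and these have the same asymptotics.
Hence, for species $\alpha$,
\begin{equation}
\int w\,\veps^kS(t)1\sim(\theta_\alpha\ln t)^k\,W_\alpha(t),\qquad
W_\alpha(t)=\frac{\ue^{\mu_\alpha}\mathcal J(\theta_\alpha)}{(\hbar\omega_\alpha)^3}\left(\nu^*_\alpha t\sqrt{\theta_\alpha\ln t}\right)^{-\theta_\alpha}.
\label{eq:W}
\end{equation}

The same two bounds let us replace $S(t)1$ by $\ue^{-\bar\nu t}$ in $\ip{\zeta_\alpha}{S(t)\phi_0}$, with an error $o(\cA_\alpha)$.
At fixed $x$ and $y$, the average of $\kappa z^2$ is $\veps/3$ and that of $zp_z$ is zero.
Equation~\eqref{eq:W} with $k=1$ then gives
\begin{equation}
\frac{\ip{\zeta_\alpha}{S(t)\phi_0}}{N_\alpha}=\cA_\alpha(t)\left[Z_\alpha(0)\cos\omega_\alpha t+\frac{V_\alpha(0)}{\omega_\alpha}\sin\omega_\alpha t+o(1)\right].
\label{eq:free}
\end{equation}

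\paragraph{Bounds on the free flight.}
We use the space-time norms $[g]_q=\left(\int_0^\infty\dd t\int\nu w|g|^q\right)^{1/q}$.
Since $G1\le1$, H\"older's inequality gives $|Gg|^q\le G|g|^q$.
Since $(\partial_t+A+\nu)G|g|^q=\nu|g|^q$, both $\int w\,(G|g|^q)(t)$ and $[G|g|^q]_1$ are at most $[g]_q^q$.
The same balance applies to $S(t)|\phi_0|^q$. Therefore
\begin{equation}
[S(\cdot)\phi_0]_q\le\|\phi_0\|_q,\qquad [Gg]_q\le[g]_q,\qquad \|(Gg)(t)\|_q\le[g]_q .
\label{eq:G1}
\end{equation}

Suppose that $g$ vanishes after a time $t_*\ge T_0$.
Then $|Gg|^q\le(G1_{[0,t_*]})^{q-1}G|g|^q$.
For $t\ge4t_*$ we have $(G1_{[0,t_*]})(t)\le2t_*\bar\nu\,\ue^{-\bar\nu t/2}\le4t_*/t$, and the last bound is trivial for smaller $t$.
Thus
\begin{equation}
\|(Gg)(t)\|_q\le(4t_*/t)^{1-1/q}\,[g]_q .
\label{eq:G2}
\end{equation}

\paragraph{Decay of the gain term.}
We next prove that, for \emph{every} odd $\phi_0\in L^q(w)$, the function $g=K\phi$ obeys
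\begin{equation}
[1_{t>t_*}g]_q\le\Theta(t_*)\,\|\phi_0\|_q\qquad(q=2,4),
\label{eq:gain}
\end{equation}
where $\Theta$ is independent of $\phi_0$, bounded, and decreasing to zero.
The proof iterates Eq.~\eqref{eq:duhamel} twice to gain compactness, following Vidav~\cite{vidav}.
He and Ji~\cite{heji} used this device, together with the orbit average $\bar\nu$, for the one-component gas.
We start from
\begin{equation}
(1-KG)g=g_0,\qquad g_0(t)=KS(t)\phi_0 .
\label{eq:renewal}
\end{equation}

\emph{Step 1: slow atoms.}
An orbit that has $p\le\Lambda$ at some time meets the ball $r\le\Lambda/m_\alpha\omega_\alpha$ a quarter of a period later.
It either stays in the ball whose radius is larger by one, or travels a unit distance inside that ball in each period.
By Eq.~\eqref{eq:nu}, such orbits have $\bar\nu\ge\nu_\Lambda>0$.
For $p\le\Lambda$ we also have $\nu(X)\nu(X_{-t})\lesssim(1+r)\ue^{-\bar\kappa_\B r^2/2}$.
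Denoting norms on $L^2(\nu w)$ by $\|\cdot\|_\nu$, we obtain, with constants that depend on $\Lambda$,
\begin{equation}
\|1_{p\le\Lambda,\,r\ge R}\,S(t)\nu\|_\nu\lesssim\ue^{-\bar\kappa_\B R^2/8-\nu_\Lambda t},\qquad
\|K_\Lambda S(t)\phi_0\|_\nu\lesssim\ue^{-\nu_\Lambda t}\|\phi_0\|_2 .
\label{eq:core}
\end{equation}

\emph{Step 2: two collisions.}
Let $\tilde K=1_{r\le R}K_\Lambda$.
Let $\tilde G$ be $G$ restricted to flight times $t\le1/\delta$ with $|\sin\omega_\alpha t|\ge\delta$ for both species.
We write
\[
(KG)^2=\cN+\cR,\qquad \cN=\tilde K\tilde G\tilde KG .
\]
By (K2) and Eq.~\eqref{eq:core}, choosing first $\Lambda$, then $R$, and then $\delta$ makes $\cR$ arbitrarily small as an operator for $[\cdot]_2$.
Its norm on $L^\infty$ is at most 18.
By the Riesz--Thorin interpolation theorem, it is also arbitrarily small for $[\cdot]_6$.

In $\tilde KS(t)\nu\tilde K$, we change the intermediate momentum $\bp'$ to the earlier position
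\[
\br'=\br\cos\omega_\alpha t-\frac{\bp'}{m_\alpha\omega_\alpha}\sin\omega_\alpha t .
\]
The Jacobian is at most $(m_\alpha\omega_\alpha/\delta)^3$.
Hence $\tilde K\tilde G\tilde K$ has a bounded kernel, with compact support in phase space and in the flight time.
It follows that $\cN$ is bounded from $[\cdot]_2$ to $L^\infty$, and thus $[\cN g]_6\lesssim[g]_2$.

\emph{Step 3: absence of undamped modes.}
The transform $\hat G(s)=\int_0^\infty\dd t\,\ue^{-st}S(t)\nu$ is a contraction on $L^2(\nu w)$ for all $\operatorname{Re}s\ge0$, by the argument for Eq.~\eqref{eq:G1}.
By (K2) and Eq.~\eqref{eq:core}, $K\hat G(s)$ is norm continuous on this closed half-plane.
The approximations of Step~2 hold for the transforms uniformly in $s$.
The transform of $\tilde K\tilde G\tilde K$ is a Hilbert--Schmidt operator, and it tends to zero as $|s|\to\infty$ by the Riemann--Lebesgue lemma.
Thus $[K\hat G(s)]^2$ is compact and tends to zero at infinity.
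By the Fredholm alternative, $1-K\hat G(s)$ has a uniformly bounded inverse on odd functions, provided that it has no odd null vector.

Suppose that $g=K\hat G(s)g$ is odd.
Then $\phi=\hat G(s)g$ solves $(s+A+C)\phi=0$ along the orbits.
We multiply by $w\phi^*$, integrate, and take the real part.
The streaming term drops out on each closed orbit, which leaves
\[
\operatorname{Re}s\,\|\phi\|_2^2+\ip{\phi}{C\phi}=0,
\]
with the first term absent when $\operatorname{Re}s=0$.
Hence $\phi=a_\alpha+\bm b\cdot\bp+hE$ and $(s+A)\phi=0$.

We now compare powers of $\bp$.
The cubic terms give $\nabla h=0$, and so $h=0$ by parity.
The quadratic terms give $\partial_ib_j+\partial_jb_i=0$, and so $\bm b$ is constant by parity.
The linear terms give $a_\alpha=-sm_\alpha\bm b\cdot\br$.
The remaining terms give $(s^2+\omega_\alpha^2)\bm b=0$ for both species.
Since $\omega_\B\ne\omega_\F$, we find $\phi=0$ and $g=K\phi=0$.

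By (K1), the solution $g(t)$ of Eq.~\eqref{eq:renewal} is bounded in $L^2(\nu w)$, so it has a Laplace transform.
Plancherel's theorem now shows that $1-KG$ has a bounded inverse for $[\cdot]_2$ on odd functions, and that $[g]_2\lesssim\|\phi_0\|_2$.

\emph{Step 4: late times.}
With $\xi(t)=\min(t/t_*,1)$, Eq.~\eqref{eq:renewal} gives
\[
(1-KG)\,\xi g=\xi g_0+(\xi KG-KG\xi)g .
\]
We split $K=K_\Lambda+(K-K_\Lambda)$ on the right and use Eq.~\eqref{eq:core} together with $|\xi(t)-\xi(t')|\le|t-t'|/t_*$.
This yields
\[
[\xi g]_2\lesssim\left(\|K-K_\Lambda\|_\nu+c_\Lambda/t_*\right)\|\phi_0\|_2,
\]
where only $c_\Lambda$ among the constants depends on $\Lambda$.
Letting $t_*\to\infty$ and then $\Lambda\to\infty$ proves Eq.~\eqref{eq:gain} for $q=2$.

Equation~\eqref{eq:renewal} also gives $(1-\cR)g=g_0+KGg_0+\cN g$.
If $\cR$ has norm at most $1/2$ for both $[\cdot]_2$ and $[\cdot]_6$, the Neumann series gives $[g]_6\lesssim\|\phi_0\|_6$.
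Interpolating the linear map $\phi_0\mapsto1_{t>t_*}g$ between $q=2$ and $q=6$ proves Eq.~\eqref{eq:gain} for $q=4$.

\paragraph{Dominance of the atoms that have not collided.}
We return to the initial state~\eqref{eq:init}. Let
\[
W=W_\B+W_\F,\qquad Y_q(t)=(\ln t)^{1/2}W(t)^{1/q},\qquad \psi(t)=\phi(t)-S(t)\phi_0 .
\]
Since $|\phi_0|\lesssim\veps^{1/2}$, Eq.~\eqref{eq:W} gives $\|S(t)\phi_0\|_q\lesssim Y_q(t)$.

Fix a large $t_0$, put $t_j=2^jt_0$, and split $g$ into its parts on $[0,t_0]$ and on the intervals $[t_j,2t_j]$.
We apply Eq.~\eqref{eq:G2} to each part, and Eq.~\eqref{eq:gain} to the solution restarted at $t_j/2$.
With a constant independent of $t_0$, this gives
\begin{equation}
\|\psi(t)\|_4\lesssim\left(\frac{t_0}t\right)^{3/4}+\Theta(t_0/2)\sum_{t_j<t}\left(\frac{t_j}t\right)^{3/4}\|\phi(t_j/2)\|_4 .
\label{eq:boot}
\end{equation}
We always have $\min(\theta_\B,\theta_\F)\le2$, so $t^{3/4}Y_4(t)$ grows at least as $t^{1/4}$, up to logarithms.
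Hence
\[
t^{-3/4}=o(Y_4),\qquad \sum_{t_j<t}(t_j/t)^{3/4}\,Y_4(t_j/2)\lesssim Y_4(t).
\]

Let $\mathcal M(t)$ be the supremum of $\|\phi\|_4/Y_4$ over $[t_0/2,t]$.
It is finite by Eqs.~\eqref{eq:G1} and~\eqref{eq:gain}.
Equation~\eqref{eq:boot} gives $\mathcal M(t)\le c(t_0)+c\,\Theta(t_0/2)\mathcal M(t)$, so $\mathcal M$ is bounded once $t_0$ is large.
We insert the resulting bound $\|\phi\|_4\lesssim Y_4$ into Eq.~\eqref{eq:boot}, now with arbitrarily large $t_0$, and obtain $\|\psi(t)\|_4=o(Y_4)$.

To pass to $q=2$, we write $\psi(t)=S(t/2)\psi(t/2)+(G1_{t'>t/2}\,g)(t)$.
H\"older's inequality bounds the first term, and Eqs.~\eqref{eq:G1} and~\eqref{eq:gain} bound the second:
\[
\|\psi(t)\|_2\lesssim W(t/2)^{1/4}\|\psi(t/2)\|_4+\Theta(t/4)\left[Y_2(t/4)+\|\psi(t/4)\|_2\right].
\]
The ratio $\rho(t)=\|\psi(t)\|_2/Y_2(t)$ thus obeys $\rho(t)\le o(1)[1+\rho(t/4)]$.
It is locally bounded, so it tends to zero:
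\begin{equation}
\|\ue^{-tL}\phi_0-S(t)\phi_0\|_2=o(Y_2),\qquad Y_2^2\asymp\cA_\B+\cA_\F .
\label{eq:close}
\end{equation}

Finally we use time reversal.
If $\Pi$ reverses the momentum, the adjoints of $\ue^{-tL}$ and $S(t)$ are $\Pi\ue^{-tL}\Pi$ and $\Pi S(t)\Pi$.
The function $\zeta_\alpha$ is itself of the form~\eqref{eq:init}, so Eq.~\eqref{eq:close} applies to both factors in
\[
N_\alpha Z_\alpha(t)=\ip{\Pi\ue^{-tL/2}\zeta_\alpha}{\ue^{-tL/2}\phi_0}
=\ip{\Pi S(t/2)\zeta_\alpha}{S(t/2)\phi_0}+o(Y_2^2).
\]
The last scalar product equals $\ip{\zeta_\alpha}{S(t)\phi_0}$.
Together with Eq.~\eqref{eq:free}, this proves Eq.~\eqref{eq:tail}.

\subsection{Features of the dipole motion}
The leading exponent in Eq.~\eqref{eq:tail} is $\theta=2\min(1,\kappa_\F/\kappa_\B)$.
It depends only on the ratio of the spring constants.
The temperature, the statistics, and the scattering lengths enter only the amplitude.
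The signal is carried by atoms on nearly circular orbits whose radius grows as $\sqrt{\ln t}$.

There are three cases.
For $\kappa_\F<\kappa_\B$, the fermions extend beyond the bosons and dominate at late times, with $\theta<2$.
For $\kappa_\F>\kappa_\B$, the bosons dominate, the logarithm cancels, and the envelope is proportional to $t^{-2}$.
This case includes the parameters of Ref.~\cite{asano1}, where $\kappa_\B/\kappa_\F\approx0.54$.
For $\kappa_\F=\kappa_\B$, each excited cloud oscillates at its own bare frequency with a $t^{-2}$ envelope.
Both collisionless frequencies then survive at every $\tau$, whereas the truncated equations lose one oscillation at the transition.
Since $\nu^*_\alpha\propto1/\tau$, these tails are weak in the hydrodynamic regime, and they disappear in the limit taken in Eq.~\eqref{eq:slow}.

For $\kappa_\B\ge2\kappa_\F$, the envelope $\cA_\F$ is not integrable.
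After a kick of the fermions, Eq.~\eqref{eq:tail} then implies that $|\hat Z_\F(s)|\to\infty$ as $s\to\pm\ui\omega_\F+0$.
On the other hand, Eq.~\eqref{eq:moment} gives
\[
\hat Z_\F(s)=V_\F(0)\,\frac{s^2+\omega_\B^2+s\gamma(s)M_+/M_\B}{\mathrm{Det}(s)},
\]
and the numerator is bounded by Eq.~\eqref{eq:disc}.
Since $\Omega_{\mathrm{in}}\ne\omega_\F$, it follows that
\begin{equation}
\gamma(\pm\ui\omega_\F+0)=0\qquad(m_\B\omega_\B^2\ge2m_\F\omega_\F^2).
\end{equation}
The exact drag vanishes at the bare fermion frequency, and the linear response diverges there, however short $\tau$ is.
In the disc~\eqref{eq:disc}, this value is diametrically opposite to the truncated value $1/\tau$.

\section{Conclusions}
We analyzed the dipole motion of a trapped normal Bose--Fermi mixture without truncating the moment equations.
The constant relaxation rate of the truncated theory is the high-frequency limit, and an upper bound in modulus, of the exact drag.
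In the hydrodynamic limit, the slow relaxation follows Eq.~\eqref{eq:slow}.
For a classical mixture in a common potential, its mean time is at most one third of the truncated value.
At any finite collision rate, the late motion is an oscillation at a bare trap frequency, with the algebraic envelope~\eqref{eq:amp}.

Equation~\eqref{eq:tail} was proved in linear response, for isotropic traps with $\omega_\B\ne\omega_\F$, and without the mean field.
It gives no estimate of the time at which the tail sets in.
When $\theta_\B\ne\theta_\F$, it determines the motion of the more slowly decaying cloud and only bounds that of the other.
The effects of anisotropy and of the mean field on the tail, and the exact hydrodynamic limit of the in-phase mode, are left for future work.

\end{document}
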